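\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^2}
\newcommand{\F}{\mathbb{F}}

\title[Donaldson-Thomas series on the local projective plane]{Optimal theta expansions and differential independence of Donaldson-Thomas series on the local projective plane}
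\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toda wrote the rank $r$ Donaldson-Thomas series of the local projective plane as a combination of indefinite theta series, divided by a power of $\eta$ and a classical theta series. We show that a power of $\eta$ suffices as the denominator. Allowing modular forms as coefficients, we find the least possible index of the lattices, degree of the insertions and weight of the denominator. We also determine all algebraic differential relations among these series: there are only the obvious ones. In particular the mock modular depth in rank $r$ is exactly $r-1$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Let $\DT(r,l,\Delta)\in\Q$ be the generalized Donaldson-Thomas invariant~\cite{JS} of the Calabi-Yau 3-fold $\omega_{\PP}$ which counts compactly supported semistable sheaves whose push-forward to $\PP$ has rank $r\ge1$, degree $l$ and discriminant $\Delta=l^2-2r\,\mathrm{ch}_2$. For $q=e^{2\pi i\tau}$, with $\tau$ in the upper half plane $\hH$, put
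\begin{align*}
\DT(r,l)&=\sum_{\Delta\ge0}\DT(r,l,\Delta)(-q^{\frac1{2r}})^{\Delta},\\
f_{r,l}&=(-1)^{r-1}q^{-\frac r8}\eta^{3r}\DT(r,l).
\end{align*}
Here $\eta$ is the Dedekind eta function, and $f_{1,l}=1$. With the S-duality conjecture~\cite{VW} in view, Toda~\cite{Toda} introduced the theta type series
\begin{align}\label{Theta}
\Theta_\xi=\sum_{\nu\in\overline\nu+L}\prod_{i=1}^b\bigl(\sgn B(c_i,\nu)-\sgn B(c_i',\nu)\bigr)\prod_{j=1}^kB(\alpha_j,\nu)\,q^{B(\nu,\nu)/2}.
\end{align}
The datum $\xi$, recalled in Subsection~\ref{sub:theta}, involves a lattice $(L,B)$ of index $(a,b)$ with $a\ge b$. We call $(a,b,k)$ the \emph{type} of $\xi$, and we call $\xi$ \emph{classical} if $b=k=0$. The main theorem of~\cite{Toda} states that
\begin{align}\label{toda}
\DT(r,l)=q^{\frac r8}\eta^{-3r}\,\Theta_{\xi'}^{-1}\sum_is_i\Theta_{\xi_i}
\end{align}
for finitely many data $\xi_i$, numbers $s_i\in\Q$ and a classical datum $\xi'$. The denominator $\Theta_{\xi'}$ comes from repeated use of the blow-up formula, and it may have zeros on $\hH$.

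Much has been learned since. Manschot~\cite{Man1} found a closed formula for the refined series in every rank, again with a blow-up theta function as denominator. Modular completions of indefinite theta series of any index were constructed in~\cite{ABMP,Naz,WR}, extending~\cite{Zwe}. A completion of $f_{r,l}$ was obtained for $r=3$ in~\cite{Man2}, and for all $r$, partly by physical arguments, in~\cite{AMP,Ale}. Most recently Mizuno~\cite{Miz} proved the holomorphic anomaly equation, and mock modularity of depth at most $r-1$, for the height $r$ log Gromov-Witten series of rational elliptic surfaces. See~\cite{Arg} for their relation to sheaves on $\PP$.

These results bound the complexity of $\DT(r,l)$ from above. They do not say how far (\ref{toda}) can be simplified, or whether the series of rank $r$ can be expressed through those of lower rank. We address both questions.

\subsection{Main result}
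Let $r\ge2$, fix a prime $p>r$, and put
\begin{align*}
\Theta_r=\prod_{j=1}^{r-1}\sum_{n\in\Z+1/p}q^{j(j+1)n^2/2}.
\end{align*}
This is a classical theta series of weight $(r-1)/2$. By the Jacobi triple product it has no zero on $\hH$. Below, a \emph{modular form} has integral or half-integral weight on a congruence subgroup, and is holomorphic on $\hH$ and at the cusps. Sums over $i$ are finite.

\begin{thm}\label{thm:A}
Let $r\ge2$ and $l\in\Z$.
\begin{enumerate}
\item[(i)] There are $n\in\Z$, $s_i\in\Q$ and data $\xi_i$ with $b,k\le r-1$ such that
\begin{align*}
\DT(r,l)=q^{\frac r8}\eta^{-n}\sum_is_i\Theta_{\xi_i}.
\end{align*}
\item[(ii)] There are modular forms $g_i$ of integral weight and data $\xi_i$ with $a,b,k\le r-1$ such that
\begin{align*}
\DT(r,l)=q^{\frac r8}\eta^{-3r}\,\Theta_r^{-1}\sum_ig_i\Theta_{\xi_i}.
\end{align*}
\item[(iii)] The expansion {\rm(ii)} is optimal. Suppose that $g f_{r,l}=\sum_ig_i\Theta_{\xi_i}$ for modular forms $g\neq0$, $g_i$ and arbitrary data $\xi_i$. Then $g$ has weight at least $(r-1)/2$, and some $\xi_i$ has $a,b,k\ge r-1$.
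\end{enumerate}
\end{thm}

The bounds $b,k\le r-1$ are implicit in Toda's proof, so the point of (i) and (ii) is the denominator. By (iii) we must have $n\ge4r-1$ in (i). We do not determine the least $n$.

Our principal result is a much stronger lower bound. For $d\ge0$, let $\F_d$ be the smallest field of meromorphic functions on $\hH$ which is closed under $d/d\tau$ and contains
\begin{itemize}
\item all rational powers of $q$,
\item all $\Theta_\xi$ with $\min(b,k)\le d$,
\item all mixed mock modular forms of depth at most $d$.
\end{itemize}
Mixed mock modular forms are understood as in Subsection~\ref{sub:mock}. Their shadows are cusp forms of any weight or modular forms of weight less than one, so that the holomorphic part is a limit of the completion.

\begin{thm}\label{thm:B}
Let $r\ge2$. The series $\DT(r,l)$ lie in $\F_{r-1}$, and the functions
\begin{align*}
\frac{d^j}{d\tau^j}\DT(r,l),\qquad 0\le l\le r/2,\quad j\ge0,
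\end{align*}
are algebraically independent over $\F_{r-2}$.
\end{thm}

The range of $l$ cannot be enlarged, since twisting and dualizing give
\begin{align}\label{sym}
\DT(r,l)=\DT(r,l+r)=\DT(r,-l).
\end{align}

\begin{cor}\label{cor}
{\rm(i)} The series $f_{r,l}$ has depth exactly $r-1$.

{\rm(ii)} Every algebraic differential relation over $\F_0$ among the $\DT(r,l)$, $r\ge2$, $l\in\Z$, is a consequence of (\ref{sym}).

{\rm(iii)} For $r\ge3$ there is no expression (\ref{toda}) in which all data satisfy $B(c_i,c_j)=0$ for $i\ne j$.
\end{cor}

The condition in (iii) is the one under which a modular completion of (\ref{Theta}) is given in~\cite[Section~2.7]{Toda}. Toda remarked that his construction does not achieve it.

\subsection{Strategy of the proof}
We first show that a mixed mock modular form of any depth determines its completion. Consequently the coefficients of the $\overline\tau$-derivative of the completion define derivations on the $q$-series themselves. The proof adapts the usual argument for the linear independence of iterated integrals (cf.~\cite{DDMS}), with the modular group taking the place of differentiation.

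We then compute these derivations on $f_{r,l}$ by blow-up and wall-crossing, following~\cite{Yos,Man1,Toda}. The answer is the holomorphic anomaly equation of~\cite{MNVW,AMP,Miz}. We claim no novelty for this equation, but we prove it in a form where the blow-up lattice can be replaced by other lattice cosets. This freedom gives Theorem~\ref{thm:A}~(i) and (ii). We also rescale the elliptic variable of the blow-up factor, an idea which appears in~\cite{Ale}.

Finally, commutators of length $r-1$ in these derivations annihilate everything of smaller depth. One of the derivations acts as the Burgers flow. By integrating it we evaluate enough commutators on the $f_{r,l}$ to apply the Jacobian criterion.

\section{Preliminary}
We write $e(x)=e^{2\pi ix}$ and $y=\Imm\tau$. A $q$-series is \emph{moderate} if it converges on $\hH$ and is $O(y^{-C})$ on $y\le1$ for some $C$.

\subsection{Mixed mock modular forms}\label{sub:mock}
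For $\gamma\in\Gamma(4)$ with lower row $(c,d)$, let $J(\gamma,\tau)$ be the automorphy factor of $\sum_nq^{n^2}$, so that $J^2=c\tau+d$. We treat $\overline\tau$ as an independent variable $w\in-\hH$ and set
\begin{align*}
Y=-i(\tau-w),\qquad\partial=-i\,\partial/\partial w.
\end{align*}
Thus $\Ree Y>0$ and $\partial Y=1$. A function $F(\tau,w)$ has \emph{weight} $k\in\frac12\Z$ if $F(\gamma\tau,\gamma w)=J(\gamma,\tau)^{2k}F(\tau,w)$ for all $\gamma$ in some $\Gamma(N)$ with $4\mid N$. For $\kappa\in\frac12\Z_{\ge0}$, let $W_\kappa$ be the space of functions $Y^{\kappa-2}g(-w)$, where $g$ is a modular form of weight $\kappa$, cuspidal if $\kappa\ge1$. Let $\Omega$ be a union of bases of the $W_\kappa$, with $Y^{-2}\in\Omega$.

\begin{defi}
Put $\aA_k^{-1}=0$. For $d\ge0$, let $\aA^d_k$ be the space of holomorphic functions $F(\tau,w)$ of weight $k$ with
\begin{align*}
\partial F\in\sum_\kappa W_\kappa\cdot\aA^{d-1}_{k+\kappa-2}.
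\end{align*}
Let $\aA_k=\bigcup_d\aA_k^d$ and $\aA=\sum_k\aA_k$.
\end{defi}

By the Leibniz rule $\aA_k^d\aA_{k'}^{d'}\subset\aA_{k+k'}^{d+d'}$. So $\aA$ is a domain, and we denote its fraction field by $\kK$. For a word $\sigma=\omega_1\cdots\omega_n$ in $\Omega$ and fixed $\tau$, define
\begin{align*}
\int_x^{x'}\sigma=\int_x^{x'}\omega_1(\tau,w)\Bigl(\int_x^w\omega_2\cdots\omega_n\Bigr)\,i\,dw,\qquad I_\sigma(\tau,w)=\int_\infty^w\sigma,
\end{align*}
with value $1$ for the empty word. The endpoints may be cusps, approached along geodesics. The integrals converge because each $\omega$ is $O(|\Imm w|^{-1/2})$ at a rational cusp and $O(|\Imm w|^{-3/2})$ at $\infty$. By induction on $d$, each $F\in\aA^d_k$ is a finite sum
\begin{align}\label{expand}
F=\sum_\sigma f_\sigma(\tau)I_\sigma(\tau,w)
\end{align}
with $f_\sigma$ holomorphic and periodic. Here $f_\emptyset$ is the limit of $F$ as $w\to-i\infty$ vertically, locally uniformly in $\tau$. We denote it by $\hol F$.

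We call the elements of $\hol(\aA^d_k)$ \emph{mixed mock modular forms of depth at most $d$}. For the stated shadows this is the recursive definition of Zagier and Zwegers (cf.~\cite[Section~3.2]{GMN}), with no growth condition in $\tau$.

\subsection{Uniqueness of completions}
\begin{lem}\label{lem:indep}
Let $\Gamma=\Gamma(N)$ with $4\mid N$. The functions
\begin{align*}
\phi_{k,\sigma}(\tau,\gamma)=J(\gamma,\tau)^{2k}I_\sigma(\tau,\gamma^{-1}\infty)
\end{align*}
on $\hH\times\Gamma$, indexed by $k\in\frac12\Z$ and words $\sigma$, are linearly independent over the holomorphic functions of $\tau$ which have an integral period.
\end{lem}
\begin{proof}
We may restrict to finitely many letters, and shrink $\Gamma$ so that their modular forms have level $N$. The form $\omega\,dw$ has weight $2-\kappa$ for $\omega\in W_\kappa$. Let $|\sigma|$ be the sum of these weights over the letters of $\sigma$. For $\gamma\in\Gamma$, composition of paths gives
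\begin{align}\label{cocycle}
I_\sigma(\gamma\tau,\gamma w)=J(\gamma,\tau)^{2|\sigma|}\sum_{\sigma=\sigma'\sigma''}I_{\sigma'}(\tau,w)\int_{\gamma^{-1}\infty}^\infty\sigma''.
\end{align}
Let $K$ be the field generated over $\C$ by the $J(\gamma,\tau)$ and the iterated integrals between points of $\Gamma\infty$. It is stable under $\tau\mapsto\gamma\tau$. Integrating along vertical lines, we see that each generator extends holomorphically, with polynomial growth, to a half plane $\Ree\tau>R$. So does $J^{-1}$.

By Carlson's theorem, such a function is zero if it vanishes on a horizontal arithmetic progression. This has two consequences. First, every periodic element of $K$ is constant. Second, a relation $\sum f_{k,\sigma}(\tau)\phi_{k,\sigma}=0$ with periodic coefficients implies $\sum f_{k,\sigma}(\tau_0)\phi_{k,\sigma}=0$ for each fixed $\tau_0$. It therefore suffices to prove independence over $K$.

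Suppose that $\sum p_{k,\sigma}\phi_{k,\sigma}=0$ is a non-trivial relation over $K$. Choose it so that the greatest length $n$ of a word is minimal, and then so that the number of terms of length $n$ is minimal. Normalize one of these to $p_{k_0,\sigma_0}=1$, and put $h=|\sigma_0|-k_0$.

For $\gamma'\in\Gamma$, substitute $(\tau,\gamma)\mapsto(\gamma'\tau,\gamma\gamma'^{-1})$, and write $J=J(\gamma',\tau)$, $x=\gamma'^{-1}\infty$. Then $\phi_{k,\emptyset}$ becomes $J^{-2k}\phi_{k,\emptyset}$, and by (\ref{cocycle}) the function $\phi_{k,\sigma\omega}$ becomes
\begin{align*}
J^{2(|\sigma\omega|-k)}\bigl(\phi_{k,\sigma\omega}-I_\omega(\tau,x)\phi_{k,\sigma}+\text{terms with shorter words}\bigr).
\end{align*}
By minimality the new relation is $J^{2h}$ times the old one. Hence the coefficients of length $n$ satisfy $p_{k,\sigma}(\gamma'\tau)J^{2(|\sigma|-k-h)}=p_{k,\sigma}(\tau)$. They are periodic, hence constant, and they vanish unless $|\sigma|-k=h$. If $n=0$ the relation reads $\phi_{k_0,\emptyset}=0$, which is absurd.

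So we can write $\sigma_0=\sigma'\omega_0$ with $\omega_0\in W_\kappa$. Then
\begin{align*}
\omega=\sum_{\omega'\in\Omega}p_{k_0,\sigma'\omega'}\,\omega'=Y^{\kappa-2}g(-w)
\end{align*}
is a non-zero element of $W_\kappa$, and $P=p_{k_0,\sigma'}$ satisfies
\begin{align*}
P(\gamma'\tau)J^{2(\kappa-2)}-I_\omega(\tau,x)=P(\tau).
\end{align*}
Taking for $\gamma'$ a translation shows that $P$ is constant. By (\ref{cocycle}), the function $G(\tau)=P+I_\omega(\tau,\overline\tau)$ then has weight $2-\kappa$.

We conclude as for the Bruinier-Funke pairing~\cite{BF}. Since $g=O(1+y^{-\kappa})$, we have $G=O(y^{-1})$ on $y\le1$. So the transform of $G$ to any cusp is $O(y^{\kappa-1})$ as $y\to\infty$. Put $g^c(\tau)=\overline{g(-\overline\tau)}$. Then $Gg^c$ has weight $2$ and tends to zero at every cusp, because $g$ is cuspidal if $\kappa\ge1$. Stokes' theorem for $Gg^c\,d\tau$ shows that the integral of $y^{\kappa-2}|g^c|^2$ over $\Gamma\backslash\hH$ vanishes. Hence $g=0$, a contradiction.
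\end{proof}

\begin{prop}\label{prop:unique}
We have $\aA=\bigoplus_k\aA_k$, and $\hol$ is injective on $\aA$, so that it extends to a field embedding of $\kK$. Each $F\in\kK$ has a unique expression
\begin{align*}
\partial F=\sum_{\omega\in\Omega}\omega\cdot D_\omega F,\qquad D_\omega F\in\kK,
\end{align*}
as a finite sum. The $D_\omega$ are derivations, and $D_\omega\aA_k^d\subset\aA^{d-1}_{k+\kappa-2}$ for $\omega\in W_\kappa$.
\end{prop}
\begin{proof}
Let $F_k=\sum_\sigma f_{k,\sigma}I_\sigma\in\aA_k$. Letting $w\to\gamma^{-1}\infty$ in the transformation law gives $(\hol F_k)(\gamma\tau)=\sum_\sigma f_{k,\sigma}(\tau)\phi_{k,\sigma}(\tau,\gamma)$. So $\sum_k\hol F_k=0$ forces all $F_k=0$ by Lemma~\ref{lem:indep}.

The expression for $\partial F$ exists by the quotient rule. For uniqueness, suppose that $\sum\omega F_\omega=0$. After clearing denominators we have $F_\omega=\sum_\sigma f_{\omega\sigma}I_\sigma\in\aA$. Integration gives $\sum f_{\omega\sigma}I_{\omega\sigma}=0$, so all $F_\omega$ vanish by Lemma~\ref{lem:indep}. The last assertions follow from uniqueness.
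\end{proof}

\subsection{Theta type series for indefinite lattices}\label{sub:theta}
A \emph{datum} $\xi$ consists of a $\Q$-vector space $V$ with a non-degenerate symmetric form $B$ of index $(a,b)$, a coset $\overline\nu+L$ of a full lattice in $V$, and vectors $c_i,c_i',\alpha_j\in V$ for $1\le i\le b$, $1\le j\le k$. We require:
\begin{itemize}
\item the $c_i$ span a $b$-dimensional negative definite subspace $V_-\subset V_\R$;
\item $B(c_i',c_j')=0$ for all $i,j$, $B(c_i,c_j')=0$ for $i\ne j$, and $B(c_i,c_i')<0$;
\item $B(c_i',\nu)\ne0$ for all $i$ and all $\nu\in\overline\nu+L$.
\end{itemize}
As $B$ may be rational on $L$, the series (\ref{Theta}) are exactly the series $\Theta_\xi(q^{1/N})$ of~\cite{Toda}. Products correspond to direct sums of data, so types add under multiplication.

Put $Q(\nu)=B(\nu,\nu)/2$ and $V_+=V_-^\perp$. We give $V_\pm$ the Euclidean product $\langle\,,\rangle=\pm B$, extended bilinearly to complex vectors, and write $\nu=\nu_++\nu_-$. Define the generalized error function
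\begin{align*}
E_\nu(X)&=\int_{V_-}\psi_\nu(x)e^{-\pi\langle x-X,x-X\rangle}dx,\\
\psi_\nu(x)&=\prod_{i=1}^b\bigl(\sgn B(c_i,x)-\sgn B(c_i',\nu)\bigr).
\end{align*}
For small $u\in V_\C$ put
\begin{align*}
T_\nu&=E_\nu\bigl(Y^{1/2}\nu_--iY^{-1/2}u_-\bigr)\,e\bigl(\tau Q(\nu)+B(\nu,u)\bigr),\\
\widetilde\Theta(\tau,w,u)&=e^{2\pi Q(u)/Y}\sum_{\nu\in\overline\nu+L}T_\nu,\\
\Theta^0(\tau,u)&=\sum_{\nu\in\overline\nu+L}\Bigl(\lim_{t\to+\infty}E_\nu(t\nu_-)\Bigr)e\bigl(\tau Q(\nu)+B(\nu,u)\bigr).
\end{align*}
Let $\tT(a,b,k)$ be the span of the Taylor coefficients of degree $k$ in $u$ of all $\widetilde\Theta$ of index $(a,b)$. We set it to zero if $b<0$ or $k<0$. The next proposition is a version of the results of~\cite{Zwe,ABMP,Naz,WR}. We include a proof, since we need isotropic $c_i'$ and control of the lattice points on the walls.

\begin{prop}\label{prop:theta}
{\rm(i)} The series $\Theta_\xi$ are moderate.

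{\rm(ii)} We have $\tT(a,b,k)\subset\aA_{(a+b)/2+k}$ and
\begin{align*}
\partial\tT(a,b,k)\subset{}&W_0\tT(a,b,k-2)+W_{1/2}\tT(a,b-1,k-1)\\
&+W_{3/2}\tT(a,b-1,k).
\end{align*}

{\rm(iii)} We have $\hol\widetilde\Theta=\Theta^0$ coefficientwise, and $\hol\sum_{b'\le b}\tT(a,b',k)$ is the $\C$-span of the $\Theta_\xi$ of type $(a,b',k)$ with $b'\le b$.
\end{prop}
\begin{proof}
\emph{Convergence.} For $x\in V_-$ put $c(x)=\sum_iB(c_i,x)c_i'/B(c_i,c_i')$. This vector is isotropic and $c(x)_-=x$. Hence
\begin{align}\label{est}
2Q(\nu)+|x-\nu_-|^2=|\nu_+-c(x)_+|^2+2B(c(x),\nu).
\end{align}
If $\psi_\nu(x)\ne0$ then $B(c_i,x)B(c_i',\nu)\le0$ for all $i$, so $B(c(x),\nu)\ge0$. If also $\nu\in\overline\nu+L$, then $B(c(x),\nu)\ge c_0|x|$ for a constant $c_0>0$. Taking $x=\nu_-$, we see that $Q(\nu)$ grows at least linearly in $|\nu|$ on the support of (\ref{Theta}). This proves (i).

For $\alpha,\beta\in V_\C$ consider
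\begin{align*}
\theta(\tau,w;\alpha,\beta)=\sum_{\nu\in\overline\nu+L}E_\nu\bigl(Y^{1/2}(\nu+\alpha)_-\bigr)e\bigl(\tau Q(\nu+\alpha)+B(\nu+\tfrac\alpha2,\beta)\bigr).
\end{align*}
Write $E_\nu(Y^{1/2}X)=Y^{b/2}\int\psi_\nu(x)e^{-\pi Y\langle x-X,x-X\rangle}dx$. By (\ref{est}), for small $\alpha,\beta$ the integrand of the $\nu$-th term is at most a constant times
\begin{align*}
|Y|^{b/2}\exp\bigl(-\pi y(|\nu_+-c(x)_+|^2+2c_0|x|)-\pi|\Imm w||x-\nu_-|^2+\varepsilon(|\nu|+|x|)\bigr),
\end{align*}
with $\varepsilon$ as small as we like. So $\theta$ is holomorphic near $\alpha=\beta=0$. For $\alpha=u/(\tau-w)$ and $\beta=-w\alpha$ it equals $\widetilde\Theta$. With this substitution the bound is uniform for small $u$ and real $Y\to\infty$. Dominated convergence then gives $\widetilde\Theta\to\Theta^0$, together with all Taylor coefficients.

\emph{Modularity.} Put $P(\nu)=E_\nu(\sqrt2\nu_-)$ for $\nu\in V_\R$. Let $\mathcal E$ be the Euler operator and $\Delta_B$ the Laplacian of $B$. Expanding $\psi_\nu$, we write $P$ as a sum of terms $\pm P_I\prod_{i\notin I}\sgn B(c_i',\nu)$. Here $P_I$ depends only on the $B(c_j,\nu)$ with $j\in I$. It is the Gaussian smoothing of a function homogeneous of degree zero, so it solves Vign\'eras' equation $(\mathcal E-\Delta_B/4\pi)P_I=0$. The $c_i'$ with $i\notin I$ are isotropic, and orthogonal to each other and to the $c_j$ with $j\in I$. Hence $P$ solves the same equation as a distribution.

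By (\ref{est}) the function $f=Pe^{-2\pi Q}$ is bounded. The equation says that $f$ is an eigendistribution of $\Delta_B/4\pi-2\pi Q$, which is diagonal in the Hermite basis. So the partial sums of the Hermite expansion of $f$ are Schwartz functions with the same eigenvalue. They converge to $f$ as tempered distributions. For such Schwartz functions the series
\begin{align*}
\sum_{\nu\in\overline\nu+L}f\bigl(\sqrt y(\nu+\alpha)\bigr)e\bigl(\Ree\tau\cdot Q(\nu+\alpha)+B(\nu+\tfrac\alpha2,\beta)\bigr),\qquad\alpha,\beta\in V_\R,
\end{align*}
is multiplied by $J(\gamma,\tau)^{a+b}$ under $(\tau,\alpha\tau+\beta)\mapsto(\gamma\tau,(\alpha\tau+\beta)/(c\tau+d))$. This holds for $\gamma\in\Gamma(N)$, where $N$ depends only on the coset (\cite{Vig}, \cite[Theorem~4.1]{Bor}).

Pairing this series with a test function of $(\alpha,\beta)$ amounts to pairing $f$ with a Schwartz function. So the law holds for our $f$ as an identity of distributions in $(\alpha,\beta)$. Near $(0,0)$ the series is the continuous function $\theta(\tau,\overline\tau;\alpha,\beta)$, so there the law holds pointwise. Analytic continuation gives
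\begin{align*}
\widetilde\Theta\bigl(\gamma\tau,\gamma w,u/(c\tau+d)\bigr)=J(\gamma,\tau)^{a+b}\,\widetilde\Theta(\tau,w,u).
\end{align*}

\emph{The derivative.} Put $e_i=-c_i/|c_i|$, $x_i=\langle e_i,\nu_-\rangle$ and $u_i=\langle e_i,u_-\rangle$. The space $c_i^\perp$ has index $(a,b-1)$. The $c_j'$ and the projections of the $c_j$, for $j\ne i$, satisfy the conditions of a datum on it. Let $T_\nu^{(i)}$ be the corresponding summand, evaluated at the projections of $\nu$ and $u$. The gradient of $\sgn B(c_i,x)$ is $2e_i$ times the Lebesgue measure of $e_i^\perp$. Hence
\begin{align}\label{dT}
\partial T_\nu=\sum_{i=1}^b\bigl(Y^{-1/2}x_i+\sqrt{-1}\,Y^{-3/2}u_i\bigr)e^{\pi u_i^2/Y}e(-wx_i^2/2)\,T_\nu^{(i)}.
\end{align}
The factor $e^{\pi u_i^2/Y}$ turns $e^{2\pi Q(u)/Y}$ into the prefactor for $c_i^\perp$. The coset $\overline\nu+L$ is a finite disjoint union of products of cosets in $\Q c_i$ and $c_i^\perp$. Summation over $x_i$ produces unary theta series of weight $1/2$, and cuspidal ones of weight $3/2$. Differentiating the prefactor contributes $-2\pi Q(u)Y^{-2}\widetilde\Theta$. This proves (ii), by induction on $b+k$.

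\emph{The walls.} For $I\subset\{1,\dots,b\}$ put $m_I=\int_{V_-}\prod_{i\in I}\sgn B(c_i,x)e^{-\pi|x|^2}dx$, so that $m_\emptyset=1$. Then
\begin{align*}
\lim_{t\to+\infty}E_\nu(t\nu_-)=\sum_Im_I\prod_{i\notin I}\bigl(\sgn B(c_i,\nu)-\sgn B(c_i',\nu)\bigr),
\end{align*}
where $I$ runs over the sets with $B(c_i,\nu)=0$ for all $i\in I$. Thus the derivative of $\Theta^0$ at $u=0$ along $\alpha_1,\dots,\alpha_k$ is $(2\pi i)^k\Theta_\xi$, plus a combination of series of type $(a,b-|I|,k)$ with $I\ne\emptyset$. Now (iii) follows by induction on $b$.
\end{proof}

\begin{lem}\label{lem:eta}
Let $S$ be the $\C$-algebra generated by $\eta^{-1}$ and the classical theta series. Then $S$ contains every modular form of integral weight.
\end{lem}
\begin{proof}
Note that $\eta$ is a difference of two classical theta series. Fix an even $N\ge4$. For $P\in N^{-1}\Z^2$, let $\mathfrak k_P$ be the Klein form~\cite[Chapter~2]{KL}. Up to a constant, $\eta^3\mathfrak k_P$ is a theta constant with rational characteristics, so $\mathfrak k_P\in S$. The product of the Siegel functions $\eta^2\mathfrak k_P$ over the non-zero classes modulo $\Z^2$ is a non-zero constant. So $\mathfrak k_P^{-1}\in S$ for $P\notin\Z^2$. Regard $P,P'$ as non-zero $N$-torsion points of $\C/(\Z\tau+\Z)$. The identities
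\begin{align*}
\wp(P)-\wp(P')=-\frac{\mathfrak k_{P+P'}\mathfrak k_{P-P'}}{\mathfrak k_P^2\mathfrak k_{P'}^2},\qquad\wp'(P)=-\frac{\mathfrak k_{2P}}{\mathfrak k_P^4},\qquad\sum_{P'}\wp(P')=0
\end{align*}
show that $\wp(P),\wp'(P)\in S$. Hence $S$ also contains the Weierstrass invariants $g_2,g_3$, as well as $\eta^{-24}$. A modular form of integral weight on $\Gamma(N)$ is a regular function on the finite cover of $\mathrm{Spec}\,\C[g_2,g_3,\eta^{-24}]$ classifying bases of the $N$-torsion with a given Weil pairing. The coordinate ring of this cover is generated over the base by the Weierstrass coordinates of the basis.
\end{proof}

\subsection{Refined invariants}\label{sub:refined}
Let $\widehat{\mathbb P}^2$ be the blow-up of $\PP$ at a point, $C$ the exceptional curve, $H$ the pull-back of a line and $K=-3H+C$. On either surface, consider the stack of $H$-slope semistable torsion free sheaves of rank $r$, first Chern class $\beta$ and discriminant $\Delta$. Let $P(r,\beta,\Delta)\in\Q(\zeta)$ be its virtual Poincar\'e function, normalized so that $\mathbb A^1$ has value $\zeta^2$. Form the series
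\begin{align*}
\sum_\Delta\zeta^{r^2-\Delta}P(r,\beta,\Delta)\,q^{\frac\Delta{2r}-\frac{r\chi}{24}},\qquad\zeta=e(z),
\end{align*}
where $\chi$ is the Euler number of the surface. We denote it by $A_{r,l}$ on $\PP$ and by $\widehat A_{r,\beta}$ on $\widehat{\mathbb P}^2$, and expand it at $z=0$.

The series $A_{r,l}$ depends only on $l$ modulo $r$. It is the corresponding series for vector bundles times a factor independent of $l$~\cite[Section~2.5]{Moz}, so dualizing gives $A_{r,-l}=A_{r,l}$. Define $\epsilon_{r,l}$ by
\begin{align}\label{exp}
A_{r,l}=\sum_{m\ge1}\frac1{m!}\sum_{\substack{(r_1,l_1)+\dots+(r_m,l_m)=(r,l)\\ l_i/r_i=l/r}}\ \prod_{i=1}^m\epsilon_{r_i,l_i},
\end{align}
and put $\Phi_{r,l}=\epsilon_{r,l}/A_{1,0}^r$.

Let $\mathsf E_r=\{v\in\Q^r:\sum v_i=0\}$, with the standard inner product, and let $\rho=\rho_r=(r-1,r-3,\dots,1-r)$. For a coset $\Lambda$ of a full lattice in $\mathsf E_r$, set
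\begin{align*}
\vartheta_\Lambda(\tau,z)=\sum_{v\in\Lambda}q^{|v|^2/2}\zeta^{-\langle\rho,v\rangle}.
\end{align*}
Let $\Lambda_{r,n}$ be the orthogonal projection to $\mathsf E_r$ of the set of vectors in $\Z^r$ with sum $n$. We use the following known facts, in which $[\,\cdot\,]$ denotes the indicator of a condition.

\smallskip
(a) \emph{Numerical limit} (\cite[Section~6]{Joy}, \cite[Section~2.4]{Toda}). The series $(\zeta^2-1)\epsilon_{r,l}$ is regular at $\zeta=1$, with value $(-1)^{r-1}q^{-r/8}\DT(r,l)$. This gives (\ref{sym}) and
\begin{align}\label{lead}
\Phi_{r,l}=(4\pi iz)^{r-1}f_{r,l}+O(z^r).
\end{align}

(b) \emph{Blow-up formula} (\cite{Yos}, \cite[Section~7]{Moz}, \cite[Section~4]{Man1}). We have
\begin{align*}
\widehat A_{r,lH+nC}=\eta^{-r}\vartheta_{\Lambda_{r,n}}(\tau,z)A_{r,l}.
\end{align*}

(c) \emph{Wall-crossing} (\cite[Theorem~6.21]{Joy}; for nef classes see \cite[Section~7]{Moz}, \cite[Section~3]{Man1}). Let $r\ge2$ and $\beta\cdot(H-C)=1$. There is no sheaf of class $(r,\beta)$ which is semistable for the fibre class $H-C$~\cite[Theorem~1.1]{Moz}. So, as in \cite[Section~3.3]{Toda}, wall-crossing from $H$ to $H-C$ gives
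\begin{align*}
0=\sum_{\sum_{i=1}^m(r_i,\beta_i)=(r,\beta)}S\cdot\zeta^{\sum_{i<j}K\cdot(r_j\beta_i-r_i\beta_j)}q^{\frac{\beta^2}{2r}-\sum_i\frac{\beta_i^2}{2r_i}}\prod_{i=1}^m\widehat A_{r_i,\beta_i}.
\end{align*}
Here $m\ge1$, $r_i\ge1$, $R_i=r_1+\dots+r_i$ and
\begin{align*}
S=\prod_{i=1}^{m-1}\Bigl(\Bigl[\frac{\beta_i\cdot H}{r_i}>\frac{\beta_{i+1}\cdot H}{r_{i+1}}\Bigr]-\Bigl[(\beta_1+\dots+\beta_i)\cdot(H-C)>\frac{R_i}r\Bigr]\Bigr).
\end{align*}

(d) \emph{Manschot's formula} (\cite[Section~4, Proposition~4.1]{Man1}, based on~\cite{Moz}). For every $\beta$, the series $\eta^{4r}\widehat A_{r,\beta}$ is a sum over the compositions $r=r_1+\dots+r_m$. Up to a constant, each term is a product of factors $\eta^3/\theta_1(\tau,2jz)$ with $j\ge1$, where $\theta_1$ is the odd Jacobi theta function, and of a series
\begin{align*}
\sum_{n\in\Z^m,\ \sum r_in_i=\beta\cdot(H-C)}\frac{\zeta^{\ell(n)}q^{\mathsf q(n)}}{\prod_{i<m}(1-\zeta^{2(r_i+r_{i+1})}q^{n_i-n_{i+1}})}.
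\end{align*}
Here $\ell$ is affine linear, and $\mathsf q$ is a quadratic polynomial whose leading part is positive definite on $\sum r_in_i=0$. Also $A_{1,0}$ is a constant multiple of $1/\theta_1(\tau,2z)$.

\begin{lem}\label{lem:moderate}
The Taylor coefficients in $z$ of $\Phi_{r,l}$ are moderate.
\end{lem}
\begin{proof}
The Laurent coefficients of $(\eta^3/\theta_1)^{\pm1}$ are quasimodular forms. Those of the series in (d) are moderate, by termwise estimation. So by (b), $\vartheta_{\Lambda_{r,n}}(\tau,z)\,\eta^{3r}A_{r,l}$ has moderate coefficients for every $n$.

The functions $\vartheta_n=\vartheta_{\Lambda_{r,n}}(\tau,0)$ have no common zero on $\hH$, because
\begin{align*}
\sum_{n\in\Z}\vartheta_n\,q^{n^2/2r}t^n=\Bigl(\sum_{n\in\Z}q^{n^2/2}t^n\Bigr)^r.
\end{align*}
They form the theta vector of the root lattice of type $A_{r-1}$. Hence $y^{(r-1)/2}\sum_{n\bmod r}|\vartheta_n|^2$ is positive and $\mathrm{SL}_2(\Z)$-invariant. It is bounded below, since $\vartheta_0\to1$ at $i\infty$. Thus $\max_n|\vartheta_n|$ is bounded below on $y\le1$. By induction on the power of $z$, all coefficients of $\eta^{3r}A_{r,l}$ are moderate. Now use (\ref{exp}) and divide by $(\eta^3A_{1,0})^r$.
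\end{proof}

\section{Proof of Theorem~\ref{thm:A} (i), (ii)}
From now on $\gamma=(r,l)$ and $\gamma_i=(r_i,l_i)$ denote elements of $\Z_{\ge1}\times\Z$.

\subsection{Rank reduction formula}
Let $\varpi=(\gamma_1,\dots,\gamma_m)$ be an ordered decomposition of $\gamma$, and put $\mu_i=l_i/r_i$. Let $\lambda=\lambda(\varpi)\in\mathsf E_r$ be the vector whose $i$-th block consists of $r_i$ entries equal to $\mu_i-l/r$. For $v\in\mathsf E_r$ write $P_j(v)=v_1+\dots+v_j$. Let $X_i=\mu_i+\varepsilon r_i^{-1/2}N_i$, where the $N_i$ are independent standard normal variables, and put
\begin{align*}
U(\varpi,v)=\lim_{\varepsilon\to+0}\mathbb E\prod_{i=1}^{m-1}\bigl([X_i>X_{i+1}]-[P_{R_i}(\lambda+v)>0]\bigr).
\end{align*}
A coset $\Lambda$ of a full lattice in $\mathsf E_r$ is \emph{admissible} for $\gamma$ if $P_j(v)\notin jl/r+\Z$ for all $v\in\Lambda$ and $0<j<r$. Then $P_{R_i}(\lambda+v)\ne0$. For example $\Lambda_{r,1-l}$ is admissible. For admissible $\Lambda$ and $s\in\{1,3\}$ define
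\begin{align}\label{Z}
Z^{\Lambda,s}_\gamma=\sum_\varpi\sum_{v\in\Lambda}U(\varpi,v)\,q^{(|v|^2-|\lambda|^2)/2}\zeta^{-\langle\rho,3\lambda+sv\rangle}\prod_{i=1}^m\Phi_{\gamma_i}.
\end{align}

These sums are of the kind studied in Subsection~\ref{sub:theta}. Fix the $r_i$ and the classes of the $l_i$ modulo $r_i$. Let $\mathsf E'\subset\mathsf E_r$ be the space of vectors which are constant on each block. Then $(\lambda,v)$ runs over a lattice coset, or the empty set, in
\begin{align*}
V=\mathsf E'\oplus\mathsf E_r,\qquad 2Q(\lambda,v)=|v|^2-|\lambda|^2.
\end{align*}
Let $d_i,d_i^*\in\mathsf E'$ represent the linear forms $\mu_i-\mu_{i+1}$ and $P_{R_i}$. They are dual bases of $\mathsf E'$. Hence $c_i=(-d_i,0)$ and $c_i'=(-d_i^*,d_i^*)$ define a datum of index $(r-1,m-1)$. The sum over $(\lambda,v)$ in (\ref{Z}) is $2^{1-m}\Theta^0(\tau,u)$ with $u=(3z\rho',-sz\rho)$, where $\rho'$ is the projection of $\rho$ to $\mathsf E'$. We also have the orthogonal decomposition
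\begin{align}\label{orth}
\mathsf E_r=\mathsf E'\oplus\mathsf E_{r_1}\oplus\dots\oplus\mathsf E_{r_m},\qquad\rho=(\rho',\rho_{r_1},\dots,\rho_{r_m}).
\end{align}

\begin{prop}\label{prop:red}
For $r\ge2$ and $\Lambda=\Lambda_{r,1-l}$ we have $Z_\gamma^{\Lambda,1}=0$.
\end{prop}
\begin{proof}
Take $\beta=lH+(1-l)C$ in (c) and insert (b). The integer vectors indexing the $m$ blow-up factors concatenate to a vector in $\Z^r$ with sum $1-l$. Let $v\in\Lambda$ be its projection. We obtain
\begin{align*}
0=\sum_\varpi\sum_{v\in\Lambda}S(\varpi,v)\,q^{(|v|^2-|\lambda|^2)/2}\zeta^{-\langle\rho,3\lambda+v\rangle}\prod_iA_{\gamma_i},
\end{align*}
where $S(\varpi,v)=\prod_i([\mu_i>\mu_{i+1}]-[P_{R_i}(\lambda+v)>0])$. It suffices to show that, for fixed $\lambda$ and $v$,
\begin{align}\label{SU}
\sum_{\lambda(\varpi)=\lambda}S(\varpi,v)\prod_iA_{\gamma_i}=\sum_{\lambda(\varpi)=\lambda}U(\varpi,v)\prod_i\epsilon_{\gamma_i}.
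\end{align}
Both sums are finite. Expand $S$ and $U$, and collect the terms according to the set of positions $R_i$ at which the second indicator is chosen. The product of these indicators depends only on the positions, $\lambda$ and $v$. The positions cut $\varpi$ into segments. The remaining factor is a product over the segments, since the $X_i$ are independent.

On the left, a segment contributes $1$ if its slopes strictly decrease, and $0$ otherwise. On the right it contributes $0$ unless its slopes weakly decrease. In that case it contributes the product, over the maximal runs of equal slope, of the probability that the $X_i$ decrease along the run. For a run with $n$ members, these probabilities add up to $1$ over the $n!$ permutations of the run. The permutations change neither $\lambda$ nor $\prod\epsilon_{\gamma_i}$, so each probability may be replaced by $1/n!$. Now (\ref{exp}) gives (\ref{SU}).
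\end{proof}

\subsection{Holomorphic anomaly equation}
The term $m=1$ of (\ref{Z}) is $\vartheta_\Lambda(\tau,sz)\Phi_\gamma$, so Proposition~\ref{prop:red} determines $\Phi_\gamma$ recursively. By Propositions~\ref{prop:unique} and~\ref{prop:theta}, there are unique $\widetilde\Phi_\gamma,\widetilde Z_\gamma^{\Lambda,s}\in\kK[[z]]$ which $\hol$ maps to $\Phi_\gamma,Z_\gamma^{\Lambda,s}$. They satisfy (\ref{Z}) with $\Theta^0$ replaced by $\widetilde\Theta$. The denominators of their coefficients are products of classical theta series, hence independent of $w$.

By induction on $r$, the coefficient of $z^j$ has weight $(r-1)/2+j$ in $\widetilde\Phi_\gamma$, and weight $r-1+j$ in $\widetilde Z_\gamma^{\Lambda,s}$. By (\ref{lead}) and the injectivity of $\hol$,
\begin{align*}
\widetilde\Phi_\gamma=(4\pi iz)^{r-1}F_\gamma+O(z^r),
\end{align*}
where $F_\gamma\in\kK$ has weight $3(r-1)/2$ and $\hol F_\gamma=f_\gamma$. Put
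\begin{align*}
n(\gamma_1,\gamma_2)=\sqrt{r_1r_2(r_1+r_2)},\qquad x(\gamma_1,\gamma_2)=\frac{r_2l_1-r_1l_2}{n(\gamma_1,\gamma_2)}.
\end{align*}

\begin{prop}\label{prop:anomaly}
{\rm(i)} We have $F_\gamma\in\aA^{r-1}_{3(r-1)/2}$ and
\begin{align}\label{anomaly}
\partial F_\gamma=-\frac3{8\pi}Y^{-3/2}\sum_{\gamma_1+\gamma_2=\gamma}n(\gamma_1,\gamma_2)\,e\bigl(-w\,x(\gamma_1,\gamma_2)^2/2\bigr)F_{\gamma_1}F_{\gamma_2}.
\end{align}

{\rm(ii)} For every admissible $\Lambda$, the coefficient of $z^j$ in $Z_\gamma^{\Lambda,3}$ is a modular form of weight $r-1+j$.
\end{prop}
\begin{proof}
Put $\widehat\Phi_\gamma=e^{9\pi|\rho|^2z^2/Y}\widetilde\Phi_\gamma$, and let $T(\varpi,v)=2^{1-m}T_{(\lambda,v)}$ for the datum and the vector $u$ above. By (\ref{orth}) we have $2Q(u)=z^2((s^2-9)|\rho|^2+9\sum_i|\rho_{r_i}|^2)$. Hence
\begin{align*}
\widetilde Z_\gamma^{\Lambda,s}=e^{\pi(s^2-9)|\rho|^2z^2/Y}\widehat Z,\qquad\widehat Z=\sum_{\varpi,v}T(\varpi,v)\prod_i\widehat\Phi_{\gamma_i}.
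\end{align*}
In (\ref{dT}) we have $x_i=x(\gamma_i,\gamma_{i+1})$ and $u_i=3z\,n(\gamma_i,\gamma_{i+1})$. This is because $|d_i|^2=1/r_i+1/r_{i+1}$, and consecutive block averages of $\rho$ differ by $r_i+r_{i+1}$. Projection to $c_i^\perp$ merges the $i$-th and $(i+1)$-th blocks, and it does not change the other $P_{R_j}(\lambda+v)$. Writing $\varpi/i$ for the merged decomposition, we get
\begin{align*}
\partial T(\varpi,v)&=\sum_{i=1}^{m-1}M(\gamma_i,\gamma_{i+1})T(\varpi/i,v),\\
M&=\tfrac12\bigl(Y^{-1/2}x+3\sqrt{-1}\,Y^{-3/2}nz\bigr)e^{9\pi n^2z^2/Y}e(-wx^2/2).
\end{align*}
Put $C_\gamma=\partial\widehat\Phi_\gamma+\sum_{\gamma_1+\gamma_2=\gamma}M(\gamma_1,\gamma_2)\widehat\Phi_{\gamma_1}\widehat\Phi_{\gamma_2}$. All sums converge absolutely in each order in $z$, so we can regroup them as
\begin{align}\label{dZ}
\partial\widehat Z=\sum_{\varpi,v}T(\varpi,v)\sum_{i=1}^mC_{\gamma_i}\prod_{j\ne i}\widehat\Phi_{\gamma_j}.
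\end{align}

We claim that $C_\gamma=0$. This is clear for $r=1$. For $r\ge2$ take $\Lambda=\Lambda_{r,1-l}$ and $s=1$, so that $\widehat Z=0$. By induction on $r$, (\ref{dZ}) reads $\vartheta_\Lambda(\tau,z)C_\gamma=0$, and the claim follows.

In $C_\gamma$, the terms $Y^{-1/2}x$ cancel under $\gamma_1\leftrightarrow\gamma_2$. The coefficient of $z^{r-1}$ in $C_\gamma=0$ is then (\ref{anomaly}). By induction its right hand side lies in $W_{1/2}\aA^{r-2}_{3(r-2)/2}$. Integrating from $w=\infty$ and using Lemma~\ref{lem:moderate}, we see that $F_\gamma$ is holomorphic. This proves (i).

Now take any admissible $\Lambda$ and $s=3$. By (\ref{dZ}), $\widetilde Z_\gamma^{\Lambda,3}=\widehat Z$ is independent of $w$, so it equals $Z_\gamma^{\Lambda,3}$. Its coefficient of $z^j$ has weight $r-1+j$. It is moderate by Proposition~\ref{prop:theta} and Lemma~\ref{lem:moderate}, hence holomorphic on $\hH$ and at all cusps.
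\end{proof}

\subsection{Change of the denominator}
Let $I\subset\{1,\dots,r\}$ be an interval of length $r'$. For $v\in\mathsf E_r$, let $v^I$ be the projection of $(v_i)_{i\in I}$ to $\mathsf E_{r'}$. We call a coset $\Lambda$ \emph{generic} if $r'P_j(v^I)\notin\Z$ for all $v\in\Lambda$, all $I$ and all $0<j<r'$. A generic coset is admissible for every $l$.

Let $\mM(d)$ be the set of power series in $z$ whose coefficient of $z^j$ is a sum of products $g\Theta_\xi$, where $g$ is a modular form of integral weight and $\xi$ has $a,b\le d$ and $k\le j$. Then $\mM(d)\mM(d')\subset\mM(d+d')$.

\begin{prop}\label{prop:generic}
If $\Lambda$ is generic, then $\vartheta_\Lambda(\tau,3z)\Phi_{r,l}\in\mM(r-1)$.
\end{prop}
\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. By Proposition~\ref{prop:anomaly}~(ii), $Z_\gamma^{\Lambda,3}\in\mM(0)$. So it suffices to treat the terms of (\ref{Z}) with $m\ge2$.

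Fix the $r_i$ and the classes of the $l_i$. Under (\ref{orth}), $\Lambda$ is a finite disjoint union of products of cosets $\Lambda'\times\Lambda_1\times\dots\times\Lambda_m$, and each $\Lambda_i$ is generic. The number $U(\varpi,v)$ depends on $v$ only through its $\mathsf E'$-component. Hence each product contributes
\begin{align*}
2^{1-m}\Theta^0\bigl(\tau,(3z\rho',-3z\rho')\bigr)\prod_{i=1}^m\vartheta_{\Lambda_i}(\tau,3z)\Phi_{\gamma_i},
\end{align*}
where $\Theta^0$ belongs to a datum on $\mathsf E'\oplus\mathsf E'$ of index $(m-1,m-1)$. The first factor lies in $\mM(m-1)$ by Proposition~\ref{prop:theta}~(iii). The others lie in $\mM(r_i-1)$ by induction, and $m-1+\sum_i(r_i-1)=r-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} (i), (ii)]
For $0<j<r$ let $h_j=(1,\dots,1,-j,0,\dots,0)$, with $j$ entries equal to $1$. These vectors are orthogonal, $|h_j|^2=j(j+1)$ and $\sum_jh_j=\rho$. Take
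\begin{align*}
\Lambda=\sum_j(\Z+1/p)h_j\subset\rho/p+\Z^r.
\end{align*}
Then $\vartheta_\Lambda(\tau,0)=\Theta_r$. Since $\rho^I=\rho_{r'}$, we have $r'P_j(v^I)\in r'j(r'-j)/p+\Z$. As $p>r$ is prime, $\Lambda$ is generic. By (\ref{lead}), the coefficient of $z^{r-1}$ in Proposition~\ref{prop:generic} gives (ii).

Since $\Theta_r$ has no zero on $\hH$, the function $\eta^{r-1+24j}\Theta_r^{-1}$ is a modular form of integral weight for large $j$. Apply Lemma~\ref{lem:eta} to it and to the $g_i$ in (ii). Multiplication by classical theta series does not change $b$ and $k$, so we obtain (i) with $s_i\in\C$. All the series in (i) have rational $q$-coefficients. Hence the $s_i$ can be chosen in $\Q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B} and of optimality}
\subsection{Commutators}
Put $\delta=D_{Y^{-2}}$. For $t\in\Q_{\ge0}$ and $\omega\in\Omega\cap W_{1/2}$, let $\omega[t]$ be the coefficient of $e(-tw/2)$ in $Y^{3/2}\omega$. Define derivations of $\kK$ by
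\begin{align*}
D_t=-\frac{4\pi}3\sum_{\omega\in\Omega\cap W_{1/2}}\omega[t]\,D_\omega.
\end{align*}
By (\ref{anomaly}), the elements $G_{r,l}=\sqrt r\,F_{r,l}$ satisfy $G_{1,l}=1$ and
\begin{align}\label{Dt}
\delta G_\gamma=0,\qquad D_tG_\gamma=\frac r2\sum_{\substack{\gamma_1+\gamma_2=\gamma\\ x(\gamma_1,\gamma_2)^2=t}}G_{\gamma_1}G_{\gamma_2}.
\end{align}

\begin{prop}\label{prop:comm}
Let $r\ge2$. There are linear combinations $\mathcal X_l$, $0\le l\le r/2$, of the derivations $(\ad D_0)^{r-2}D_t$ such that $\mathcal X_lG_{r,l'}=[l=l']$ for $0\le l,l'\le r/2$.
\end{prop}
\begin{proof}
We may compute in the polynomial ring on symbols $G_{n,l}$, with $n\ge2$ and $l\in\Z/n$, on which $D_t$ is defined by (\ref{Dt}). Give $G_{n,l}$ degree $n-1$. Each $D_t$ lowers the degree by one, so
\begin{align*}
c(t,l)=\frac1{(r-2)!}\bigl((\ad D_0)^{r-2}D_t\bigr)G_{r,l}
\end{align*}
is a constant. Let $\psi$ be the ring homomorphism given by $e^{D_0}$ followed by taking the constant term. Since $e^{\ad D_0}D_t=e^{D_0}D_te^{-D_0}$, we have
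\begin{align}\label{ctl}
c(t,l)=\psi\bigl(D_te^{-D_0}G_{r,l}\bigr).
\end{align}

We first integrate $D_0$. Let $\mathfrak a$ be the ideal generated by the $G_{n,l}$ with $n\nmid l$. The condition $x(\gamma_1,\gamma_2)=0$ means equality of slopes, so $D_0$ maps these generators into $\mathfrak a^2$. In particular $\psi(\mathfrak a)=0$. The series $G(X)=\sum_{n\ge1}G_{n,0}X^n$ satisfies the Burgers equation $D_0G=XG\,\partial_XG$. Its solution is
\begin{align}\label{flow}
e^{sD_0}G_{n,0}=\frac1{ns}\,\mathrm{Coeff}_{X^n}\,e^{nsG(X)}.
\end{align}
To see this, note that both sides agree at $s=0$, and that $\partial_s$ and $D_0$ both send the right hand side to $s^{-1}\mathrm{Coeff}_{X^n}(G-\frac1{ns})e^{nsG}$. In particular $\psi(G_{n,0})=n^{n-1}/n!>0$.

It follows that $v_t(n,l)=\psi(D_tG_{n,l})$ is non-negative. It is positive if and only if there are integers $r_1,r_2\ge1$ and $k_1,k_2$ with
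\begin{align}\label{cond}
r_1+r_2=n,\qquad r_1k_1+r_2k_2=l,\qquad t=r_1k_1^2+r_2k_2^2-\frac{l^2}n.
\end{align}
The last condition can also be written as $nt=r_1r_2(k_1-k_2)^2$.

The functional $\psi D_t$ vanishes on $\mathfrak a^2$. So (\ref{ctl}) gives
\begin{align}\label{c1}
c(t,l)=v_t(r,l)\qquad(r\nmid l).
\end{align}
For $l=0$ we use (\ref{flow}) with $s=-1$. The series $\psi(G)=\sum n^{n-1}X^n/n!$ solves $\psi(G)=Xe^{\psi(G)}$. Lagrange inversion gives $\mathrm{Coeff}_{X^j}e^{-r\psi(G)}=-r(j-r)^{j-1}/j!$. Hence
\begin{align}\label{c0}
c(t,0)=\sum_{n=2}^r(-1)^{r-n}\frac{r\,n^{r-n-1}}{(r-n)!}\,v_t(n,0).
\end{align}

We now choose $t_l$ so that the matrix $(c(t_l,l'))_{0\le l,l'\le r/2}$ is triangular with non-zero diagonal. This will finish the proof.

For $1\le l\le r/2$ take $t_l=l(r-l)/r$. Then $(r_1,k_1,k_2)=(l,1,0)$ solves (\ref{cond}), so $c(t_l,l)>0$. Since $k_i^2\ge k_i$, a solution of (\ref{cond}) for $(r,l')$ has $t\ge l'(r-l')/r$. So $c(t_l,l')=0$ for $l<l'\le r/2$.

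For $l=0$ take $t_0=2$ if $r\ne8,9$, and $t_0=4$ if $r=8,9$. A solution of (\ref{cond}) with $l=0$ and $t>0$ has $k_1k_2\ne0$, hence $n\le t$. By inspection, $v_2(n,0)\ne0$ exactly for $n=2$, and $v_4(n,0)\ne0$ exactly for $n=4$. So (\ref{c0}) has a single non-zero term, and $c(t_0,0)\ne0$.

It remains to show that $v_{t_0}(r,l')=0$ for $r\nmid l'$. Put $d=|k_1-k_2|$ and consider the equation $r_1r_2d^2=rt_0$. Suppose first that $t_0=2$. If $d=1$ then $(r_1-2)(r_2-2)=4$, so $r=8$ or $9$, which is excluded. If $d\ge2$ then $4(r-1)\le2r$, so $r=d=2$ and $l'$ is even. Suppose next that $t_0=4$. For $r=8$ we have $r_1r_2\in\{7,12,15,16\}$, and for $r=9$ we have $r_1r_2\in\{8,14,18,20\}$. In none of these cases is $4r/r_1r_2$ the square of an integer.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
The inclusion $\DT(r,l)\in\F_{r-1}$ follows from Theorem~\ref{thm:A}~(i).

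For $F\in\aA_k$ define the raising operator $RF=i\,\partial F/\partial\tau+kY^{-1}F$. The function $RF$ has weight $k+2$, and
\begin{align*}
\partial(RF)=\sum_\omega\omega\cdot RD_\omega F-kY^{-2}F.
\end{align*}
By induction on the depth, $R$ preserves $\aA$. It extends to a derivation of $\kK$, which $\hol$ carries to $i\,d/d\tau$. The displayed formula shows that
\begin{align}\label{comm}
[D_t,R]=0,\qquad[\delta,R]=-k\ \text{ in weight }k.
\end{align}

Let $\bB\subset\aA$ be the subspace annihilated by every word in $\delta$ and the $D_t$ which contains $r-1$ letters of the form $D_t$. It is graded, and by (\ref{comm}) it is stable under $R$. It contains $\aA_k^{r-2}$ by Proposition~\ref{prop:unique}. It contains $\tT(a,b,k)$ for $\min(b,k)\le r-2$ by Proposition~\ref{prop:theta}~(ii). Let $\kK'\subset\kK$ be the field generated by $\bB$. Then $\hol\kK'$ is a differential field. By Proposition~\ref{prop:theta}~(iii) it contains all generators of $\F_{r-2}$, except possibly the powers of $q$.

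The derivations $\mathcal X_l^{(j)}=(\ad\delta)^j\mathcal X_l$ vanish on $\bB$, hence on $\kK'$. We evaluate them on $R^{j'}G_{r,l'}$, using
\begin{align*}
\mathcal X_l^{(j)}=\sum_{m=0}^j(-1)^m\binom jm\delta^{j-m}\mathcal X_l\delta^m.
\end{align*}
Put $k=3(r-1)/2>0$. By (\ref{Dt}) and (\ref{comm}),
\begin{align*}
\delta R^nG_{r,l'}=-n(k+n-1)R^{n-1}G_{r,l'}.
\end{align*}
Also $\mathcal X_lR^nG_{r,l'}=R^n[l=l']$ vanishes for $n>0$. So only $m=j'$ contributes, and the resulting constant is killed by $\delta^{j-m}$ unless $j=m$. Therefore
\begin{align}\label{jac}
\mathcal X_l^{(j)}R^{j'}G_{r,l'}=[l=l'][j=j']\;j!\,k(k+1)\cdots(k+j-1).
\end{align}

Suppose that a non-zero polynomial over $\kK'$ vanishes at the elements $R^jG_{r,l}$, and choose one of least degree. By (\ref{jac}) all its partial derivatives vanish there as well, a contradiction. Applying $\hol$, we find that the $f_{r,l}$ with $0\le l\le r/2$ are differentially algebraically independent over $\hol\kK'$.

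Such independence is preserved by a differentially algebraic extension of the ground field~\cite[Chapter~II]{Kol}, so we may adjoin the rational powers of $q$. The resulting field contains $\F_{r-2}$. Since $\DT(r,l)/f_{r,l}=\pm q^{r/8}\eta^{-3r}$ lies in $\F_0$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} (iii)]
By (\ref{sym}) we may assume $0\le l\le r/2$. Let $(a_i,b_i,k_i)$ be the type of $\xi_i$. By Propositions~\ref{prop:unique} and~\ref{prop:theta}~(iii), the given identity lifts to
\begin{align*}
gG_{r,l}\in\sum_i\sum_{b\le b_i}g_i\tT(a_i,b,k_i).
\end{align*}
The derivation $\mathcal X_l$ kills modular forms, and it is a combination of words of length $r-1$ in the $D_t$. Applying it and using Proposition~\ref{prop:theta}~(ii), we get
\begin{align*}
g\in\sum_i\sum_{b\le b_i}g_i\tT(a_i,b-r+1,k_i-r+1).
\end{align*}
A summand is zero unless $b_i,k_i\ge r-1$. In that case $a_i\ge b_i\ge r-1$, and the summand has weight at least $a_i/2\ge(r-1)/2$. Since $g\ne0$ and $\aA$ is graded by weight, both assertions follow.
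\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) follows from Proposition~\ref{prop:anomaly}~(i) and Theorem~\ref{thm:B}. Part (ii) follows by applying Theorem~\ref{thm:B} successively for $r=2,3,\dots$, since the series of rank less than $r$ lie in $\F_{r-2}$.

For (iii), suppose that $B(c_i,c_j)=0$ for $i\ne j$. Then the planes $\Q c_i+\Q c_i'$ are mutually orthogonal of index $(1,1)$, and their orthogonal complement is positive definite. Splitting the coset accordingly, we write $\Theta_\xi$ as a sum of products of series with $b\le1$. So an expression (\ref{toda}) with such data would give $\DT(r,l)\in\F_1$. For $r\ge3$ this contradicts Theorem~\ref{thm:B}.
\end{proof}

\end{document}
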